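# A short proof of the Denef–Loeser formula for the Lefschetz numbers of the monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denef and Loeser proved that the Lefschetz number of the $n$-th iterate of the Milnor monodromy is the Euler characteristic of a space of truncated arcs. We give a short proof, valid for every holomorphic germ, that uses neither resolution of singularities nor motivic integration. We blow up a line $n$ times in the family $f(x)=t^n(1+w)$. Each blow-up produces one coefficient of the arc. The points at infinity contribute nothing, because the monodromy there comes from a flow close to $z\mapsto e^{i\theta}z$ that is stopped before any orbit can close.

## 1. Introduction

Let $f:(\mathbb C^m,0)\to(\mathbb C,0)$ be a holomorphic germ, with Milnor fibre $F$ and monodromy $M$. For $n\ge1$ put
$$\Lambda(M^n)=\sum_q(-1)^q\operatorname{tr}\big(M^n\mid H^q(F,\mathbb C)\big).$$
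For $a=(a_1,\dots,a_k)\in(\mathbb C^m)^k$ write $\varphi_a(t)=a_1t+\dots+a_kt^k$. Define the affine variety
$$\mathcal X_{n,1}=\{a\in(\mathbb C^m)^n:\ f(\varphi_a(t))\equiv t^n \bmod t^{n+1}\}.$$

**Theorem.** *For every $n\ge1$, we have $\Lambda(M^n)=\chi(\mathcal X_{n,1})$.*

No assumption is made on the singularities of $f$. For a regular function on a smooth complex variety, local coordinates at a zero of the function identify the space of truncated arcs in [DL2] with the variety above. So the statement contains the main theorem of Denef and Loeser [DL2, Theorem 1.1] in full.

### Previous proofs

The simplest earlier proof that I know is the original one [DL2]. It computes both sides on an embedded resolution of $f$ and compares the answers. It rests on three theorems:

- Hironaka's resolution of singularities;
- A'Campo's formula for $\Lambda(M^n)$ in terms of a resolution [A2];
- the fibration lemma for jet spaces behind the motivic change of variables formula [DL1, Lemma 3.4].

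Nicaise and Sebag [NS] generalized the theorem to a trace formula for the motivic Serre invariant. Budur, Fernández de Bobadilla, Lê and Nguyen [BFLN] refined the computation of $\chi(\mathcal X_{n,1})$ to a spectral sequence. Both works use resolution.

Hrushovski and Loeser [HL] gave a proof without resolution, answering a question of Loeser. It uses Hrushovski–Kazhdan integration, which comes from the model theory of valued fields, and the étale cohomology of Berkovich spaces.

### What is new

The proof below uses none of the three theorems above, and no model theory or non-archimedean geometry. Its inputs are the textbook facts listed in §2, none of which concerns jets. It has two parts, both new to my knowledge.

1. A recursion (§3) derives the theorem from a single vanishing statement, Lemma 2. The variety $\mathcal X_{n,1}$ appears directly, in the coordinates that define it.
2. A one-page argument (§4) proves Lemma 2 from the curve selection lemma and Parseval's identity.

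The statement of Lemma 2 is known. It is a case of a theorem of A'Campo [A1], who attributes the proof to Deligne. Monodromies without fixed points were constructed by Lê [L1] on smooth spaces, and by Tibăr [T] and Giménez Conejero, Lê and Nuño-Ballesteros [GLN] on singular spaces. Those constructions use polar curves, the carrousel and induction on dimension. We use none of these results.

Several ideas are borrowed. Lemma 1 is A'Campo's method [A2], which was applied to partial resolutions in [GLM]. The substitution $x=t(b+x')$ is Néron's dilatation [BLR, Ch. 3]. The variable $w$ plays the role of the condition $\mathrm{rv}(f)=\mathrm{rv}(t)$ in [HL]. Building vector fields by curve selection is Milnor's method [M], and the final estimate is in the spirit of Yorke's lower bound for periods [Y].

## 2. Standard facts and two lemmas

Let $U$ be a complex manifold, $t:U\to\mathbb C$ a holomorphic function, and $Y\subset U$ a closed analytic subset. Put
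$$Y^*=Y\setminus t^{-1}(0),\qquad \widetilde Y=\{(y,\sigma)\in Y\times\mathbb C:\ t(y)=e^{2\pi i\sigma}\},$$
and let $j:\widetilde Y\to U$ be the projection. The complex of nearby cycles is $\Psi_Y=(Rj_*\mathbb C)|_{t^{-1}(0)}$. Its stalk cohomology at $p\in t^{-1}(0)$ is
$$\mathcal H^q(\Psi_Y)_p=\varinjlim_{V\ni p}H^q(j^{-1}(V),\mathbb C).\tag{1}$$
The deck transformation $\sigma\mapsto\sigma+1$ induces an automorphism $T$ of $\Psi_Y$. Set
$$\lambda(Y,p)=\sum_q(-1)^q\operatorname{tr}\big(T\mid\mathcal H^q(\Psi_Y)_p\big).$$
For a given $t$, this number depends only on $Y^*$ near $p$.

We use proper base change, the Lefschetz fixed point theorem for compact manifolds with boundary, and the following four facts.

**(A) The Milnor fibration** ([M], [L2], [D, §4.2]). Let $B_\varepsilon$ be an open or closed coordinate ball centred at $p$. For $0<\eta\ll\varepsilon\ll1$, the function $t$ makes $Y\cap B_\varepsilon\cap\{0<|t|\le\eta\}$ a locally trivial fibration over the punctured disc. The cohomology of its fibre is (1), compatibly with shrinking $\varepsilon$ and $\eta$, and $T$ is its monodromy.

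**(B) Constructibility** ([D, §4.2], [S, Ch. 4]). The sheaves $\mathcal H^q(\Psi_Y)$ are locally constant of finite rank on the strata of a complex analytic stratification of $t^{-1}(0)$, and they vanish for large $q$. This follows from the theory of Whitney stratifications.

**(C) Euler integration** ([D, §4.1]). For complex algebraic varieties, $\chi=\chi_c$. For a constructible function $\alpha=\sum c_S\mathbf 1_S$, put $\int\alpha\,d\chi=\sum c_S\chi(S)$. If $\alpha$ is constructible on a product $A\times B$, then $a\mapsto\int_B\alpha(a,b)\,d\chi(b)$ is constructible, and its integral over $A$ is $\int_{A\times B}\alpha\,d\chi$.

**(D) Curve selection** ([Ło]; compare [M, §3]). If $p$ lies in the closure of a semianalytic set $S$, there is a real analytic curve $z(r)$ with $z(0)=p$ and $z(r)\in S$ for small $r>0$.

By the Tarski–Seidenberg theorem, (D) applies to any set defined by a first-order formula, over the ordered field $\mathbb R$, in the values at the point of finitely many real analytic functions.

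**Lemma 1.** *Let $\pi:U'\to U$ be the blow-up of a closed submanifold contained in $t^{-1}(0)$, and let $p$ be a point of the centre. Put $Y'=\pi^{-1}(Y)$ and $E=\pi^{-1}(p)$, and use the function $t\circ\pi$ on $U'$. Then $\lambda(Y',\cdot)$ is constructible on $E$, and*
$$\lambda(Y,p)=\int_E\lambda(Y',e)\,d\chi(e).$$

*Proof.* The map $\pi$ is an isomorphism where $t\neq0$, so $\widetilde{Y'}=\widetilde Y$. Proper base change then gives $(\Psi_Y)_p=R\Gamma(E,\Psi_{Y'})$, compatibly with $T$.

By (B) and Chow's theorem, the projective space $E$ has a finite stratification by connected algebraic strata $S$ on which each $L=\mathcal H^q(\Psi_{Y'})|_S$ is a local system. Alternating traces are additive in long exact sequences. So it suffices to show that, for $e\in S$,
$$\sum_i(-1)^i\operatorname{tr}\big(T\mid H^i_c(S,L)\big)=\chi(S)\operatorname{tr}(T\mid L_e).$$
Splitting $L$ into generalized eigenspaces, we may assume that $T$ has a single eigenvalue $\mu$. Both sides then equal $\mu\,\chi(S)\operatorname{rank}L$. ∎

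**Lemma 2.** *Let $G$ and $t$ be holomorphic near $0\in\mathbb C^N$, and let $Y=\{G=0\}$. Suppose that $dG$ vanishes nowhere on $Y^*$ and that $t(z)=O(|z|^2)$. Then $\lambda(Y,0)=0$.*

Lemma 2 is proved in §4, independently of §3.

## 3. Proof of the theorem

Fix $n\ge1$, and use coordinates $(x,t,w)$ on $\mathbb C^m\times\mathbb C\times\mathbb C$. For $0\le k\le n$ and $a\in(\mathbb C^m)^k$, define near the origin
$$G_a(x,t,w)=f\big(\varphi_a(t)+t^kx\big)-t^n(1+w),$$
$$Y_a=\{G_a=0\},\qquad\lambda_k(a)=\lambda(Y_a,0).$$
For $k=0$ there is one hypersurface, $f(x)=t^n(1+w)$, and one number, $\lambda_0$. We prove three identities:
$$\lambda_0=\Lambda(M^n),\tag{2}$$
$$\lambda_k(a)=\int_{\mathbb C^m}\lambda_{k+1}(a,b)\,d\chi(b)\qquad(0\le k<n),\tag{3}$$
$$\lambda_n=\mathbf 1_{\mathcal X_{n,1}}.\tag{4}$$
They imply the theorem. Indeed, by (3), (4) and (C), every $\lambda_k$ is constructible, and
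$$\Lambda(M^n)=\lambda_0=\int\lambda_1\,d\chi=\dots=\int\lambda_n\,d\chi=\chi(\mathcal X_{n,1}).$$

**Proof of (2).** In (1), use the neighbourhoods $V=\{|x|<\varepsilon,\ |t|<\eta,\ |w|<\varepsilon\}$ with $0<\eta\ll\varepsilon\ll1$. Then $j^{-1}(V)$ is the pull-back of the Milnor fibration of $f$ under the map
$$(\sigma,w)\longmapsto e^{2\pi in\sigma}(1+w).$$
This map is defined on the product of a half-plane and a disc, which is contractible. So $j^{-1}(V)$ has the cohomology of $F$, compatibly with shrinking $V$. As $\sigma$ moves to $\sigma+1$, its image winds $n$ times around $0$. Hence $T=M^n$.

**Proof of (3).** Let $\pi$ be the blow-up of the line $\{x=0,\ t=0\}$. Its fibre over the origin is $E=\mathbb P^m$, with homogeneous coordinates $[x:t]$. We compute $\lambda(Y',e)$ for $Y'=\{G_a\circ\pi=0\}$ at each point $e\in E$.

*Finite points $e=[b:1]$.* There are local coordinates $(x',t,w)$ centred at $e$, with $x=t(b+x')$. Since
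$$\varphi_a(t)+t^kx=\varphi_{(a,b)}(t)+t^{k+1}x',$$
we have $G_a\circ\pi=G_{(a,b)}(x',t,w)$. Thus $\lambda(Y',e)=\lambda_{k+1}(a,b)$.

*Points at infinity $e=[b:0]$.* Choose $i$ with $b_i\ne0$. Near $e$, the function $t=x_i\cdot(t/x_i)$ is a product of two holomorphic functions vanishing at $e$. Where $t\neq0$, the map $\pi$ is an isomorphism and $\partial G_a/\partial w=-t^n\ne0$. So Lemma 2 applies and gives $\lambda(Y',e)=0$.

Now (3) follows from Lemma 1.

**Proof of (4).** Let $a\in(\mathbb C^m)^n$. By Taylor's formula,
$$f(\varphi_a(t)+t^nx)=f(\varphi_a(t))+t^nH(x,t),$$
with $H$ holomorphic and $H(0,0)=0$. Hence $Y_a^*$ is the graph
$$w=\frac{f(\varphi_a(t))-t^n}{t^n}+H(x,t),\qquad t\ne0.$$

If $a\notin\mathcal X_{n,1}$, the right side tends to a nonzero number or to $\infty$ as $(x,t)\to0$. So $Y_a^*$ misses a neighbourhood of the origin, and $\lambda_n(a)=0$.

If $a\in\mathcal X_{n,1}$, the right side is holomorphic and vanishes at the origin. Its graph is a manifold through the origin on which $t$ is a coordinate. The Milnor fibre of a coordinate is contractible, so $\lambda_n(a)=1$. ∎

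## 4. Proof of Lemma 2

We construct a geometric monodromy without fixed points. The model case is a quadratic form $t$ on $\mathbb C^N$. There the flow $z\mapsto e^{i\theta}z$ carries $t$ once around the origin in time $\pi$, while its orbits need time $2\pi$ to close.

Let $\langle\ ,\ \rangle$ be the Hermitian product on $\mathbb C^N$. For $z\in Y^*$, let $\ell_z$ be the complex linear form $dt/t$ on $T_zY^*=\ker dG_z$. Its real part is $d\log|t|$ and its imaginary part is $d\arg t$. Call $z$ *steep* if $\|\ell_z\|\ge|z|^{-2}$.

**Step 1.** *At every $z\in Y^*$ close enough to $0$, there is a vector $v\in T_zY^*$ such that:*

- (a) $|v-iz|<\tfrac12|z|$;
- (b) $\operatorname{Re}\ell_z(v)=0$ *and* $\operatorname{Im}\ell_z(v)>\tfrac32$;
- (c) *if $z$ is steep, the form $\operatorname{Re}\langle\cdot,z\rangle$ vanishes on $v$ but not on all of $\ker\ell_z$.*

The points of $Y^*$ where this fails are defined by a first-order formula in $z$, $G(z)$, $t(z)$, $dG_z$ and $dt_z$. Suppose that they accumulate at $0$. By (D), there is an analytic curve $z(r)$ with $z(0)=0$ that consists of such points for small $r>0$.

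Let $\alpha$ and $\beta$ be the orders of vanishing of $z(r)$ and $t(z(r))$ at $r=0$. Both are finite and positive, and $\beta\ge2\alpha$ because $t=O(|z|^2)$. As $r\to0$,
$$rz'=\alpha z+o(|z|),\qquad \ell_z(rz')=\beta+o(1).$$
Therefore the tangent vector $\zeta=\dfrac{\beta}{\alpha}\,\dfrac{z'}{\ell_z(z')}$ satisfies
$$\zeta=z+o(|z|),\qquad\ell_z(\zeta)=\beta/\alpha\ge2.$$

For those $r$ at which $z(r)$ is not steep, take $v=i\zeta$.

For those $r$ at which $z(r)$ is steep, let $\nu$ be the orthogonal projection of $\zeta$ onto $\ker\ell_z$. Then
$$|\zeta-\nu|=\frac{|\ell_z(\zeta)|}{\|\ell_z\|}\le\frac\beta\alpha|z|^2,$$
so $\nu=z+o(|z|)$. It follows that
$$\operatorname{Re}\langle\nu,z\rangle=(1+o(1))|z|^2\neq0,\qquad\operatorname{Re}\langle i\zeta,z\rangle=o(|z|^2).$$
Take
$$v=i\zeta-\frac{\operatorname{Re}\langle i\zeta,z\rangle}{\operatorname{Re}\langle\nu,z\rangle}\,\nu .$$

In both cases $v=iz+o(|z|)$, $\ell_z(v)=i\beta/\alpha$, and (c) holds. So (a), (b) and (c) hold for small $r$, which contradicts the choice of the curve.

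From now on, fix $\varepsilon>0$ so small that (A) applies and Step 1 holds for $|z|\le\varepsilon$.

**Step 2.** *For small $\eta>0$, every $z\in Y^*$ with $|z|=\varepsilon$ and $|t(z)|\le\eta$ is steep.*

Suppose not. Compactness of the sphere and (D) give an analytic curve $z(r)$ with $t(z(0))=0$, such that $z(r)\in Y^*$ and $\|\ell_{z(r)}\|<\varepsilon^{-2}$ for small $r>0$. Then
$$\frac{d}{dr}\log|t(z(r))|=\operatorname{Re}\ell_{z(r)}(z'(r))$$
is bounded as $r\to0$. This is impossible, since $\log|t(z(r))|\to-\infty$.

**Step 3. The flow.** Take $\eta$ small enough for (A) and Step 2, and put
$$K=\{z\in Y:\ |z|\le\varepsilon,\ |t(z)|=\eta\},\qquad P=K\cap\{t=\eta\}.$$
By (b), $t|_{Y^*}$ is a submersion at each point of $K$. By (c) and Step 2, its fibres are transverse to the sphere $|z|=\varepsilon$ at the points of $K$ on that sphere. So $K$ and the Milnor fibre $P$ are compact manifolds with boundary, possibly empty.

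At each point of $K$, the vector from Step 1 is tangent to $K$. At boundary points it is tangent to $\partial K$. Extend it locally to a smooth vector field on $K$ tangent to $\partial K$. The inequalities in (a) and (b) are open conditions, and they are convex in $v$. A partition of unity therefore gives a smooth vector field $v$ on $K$, tangent to $\partial K$, that satisfies (a) and (b) everywhere.

The flow of $v$ is complete, and it increases $\arg t$ at a speed greater than $3/2$. Its first return map $h:P\to P$ is thus a geometric monodromy, and every return time is less than $4\pi/3$.

**Step 4.** *The map $h$ has no fixed point.*

A fixed point would give a periodic orbit of period $\tau<4\pi/3$. Expand this orbit in a Fourier series:
$$z(\theta)=\sum_{k\in\mathbb Z}c_ke^{ik\omega\theta},\qquad c_k\in\mathbb C^N,\qquad\omega=\frac{2\pi}{\tau}>\frac32 .$$
For every integer $k$ we have $|k\omega-1|>\frac12$. By Parseval's identity,
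$$\frac1\tau\int_0^\tau|\dot z-iz|^2\,d\theta=\sum_k(k\omega-1)^2|c_k|^2\ \ge\ \frac14\sum_k|c_k|^2=\frac1{4\tau}\int_0^\tau|z|^2\,d\theta.$$
This contradicts (a).

By (A), $\lambda(Y,0)$ is the Lefschetz number of $h$. By the Lefschetz fixed point theorem, it is zero. This proves Lemma 2 and completes the proof of the theorem. ∎

## 5. The equivariant statement

The second theorem of Denef and Loeser [DL2, Theorem 1.2] also follows. Let $T_n$ be the automorphism $\varphi(t)\mapsto\varphi(e^{2\pi i/n}t)$ of $\mathcal X_{n,1}$.

**Corollary.** *If $d$ divides $n$, then $\Lambda(T_n^d)=\Lambda(M^d)$.*

*Proof.* It is classical that the Lefschetz number of a finite-order automorphism of a complex variety is the Euler characteristic of its fixed locus. The fixed points of $T_n^d$ are the arcs $\psi(t^{n/d})$ with $\psi\in\mathcal X_{d,1}$. Hence $\Lambda(T_n^d)=\chi(\mathcal X_{d,1})=\Lambda(M^d)$. ∎

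Denef and Loeser also express the class of $\mathcal X_{n,1}$ in a Grothendieck ring in terms of a chosen resolution. That formula is neither used nor reproved here.
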